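\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Winding numbers and the universal\\ deformation of string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Kaiser's theorem that the Chas-Sullivan
module of an oriented $3$-manifold is the universal geometric deformation of
the string topology pairing. No general position for $2$-parameter families
of loops is needed. Its place is taken by winding numbers, which turn a small
closed family of loops into a closed walk in a lattice.

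\medskip\noindent\textbf{AMS Classification}\quad 57M25; 55P50

\noindent\textbf{Keywords}\quad $3$-manifold, string topology, link homotopy,
skein module, winding number
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The string bracket, introduced by Chas and Sullivan in 1999 \cite{CS}, lets a
circle of loops in an oriented $3$-manifold act on free homotopy classes of
loops. In 2002 Kaiser \cite{K2} lifted this action to links up to Milnor's
link homotopy \cite{M}, and so connected it with the skein module of Hoste and
Przytycki \cite{HP}. His main theorem determines exactly which relations among
links the lift requires. The purpose of this paper is to prove that theorem by
simpler means.

The lift is easy to write down. A loop moves through the manifold, and each
time it crosses a given link it is spliced into that link. The results are
added with signs. The whole difficulty lies in one question: \textit{Why does
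this sum depend only on the homology class of the motion?}

In \cite{K2} the answer comes from Lin's theorem on almost general position
for $2$-parameter families of maps of circles (\cite{L}, see also
\cite[proposition 2.1.1]{KL}). A homotopy is perturbed until its singular
parameters form a graph, the perturbation is controlled so that double points
on four different components do not appear, and the vertices of the graph are
treated one by one. The resulting pairing is then pushed down from group rings
of fundamental groups to homology. We know of no other proof, and the related
papers \cite{KL}, \cite{K1}, \cite{K3} also rest on Lin's method.

Our idea is to keep the link fixed and look only at motions near one given
loop, however singular that loop may be. Cut the loop into arcs and record how
often each arc winds around the link. A motion becomes a walk in a lattice
$\Z^n$, each term of the sum depends only on the edge being traversed, and the
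unit squares give Kaiser's relations. So the sum vanishes for small closed
motions, and by subdivision for all null-homologous ones. Only $1$-parameter
families are ever put in general position, which is already necessary to write
down the sum.

Several ingredients are borrowed. The relations originate in Vassiliev theory
\cite{L}, \cite{KL}, where it is customary to read them as an equality of
mixed partial derivatives (compare \cite{BS}). The subdivision argument is the
one familiar from Cauchy's integral theorem. The two short arguments in steps
2 and 3 of section 4 follow \cite[section 4]{K2}. They are given in full, and
no result of \cite{K2} is assumed.

Section 1 contains the statement and section 2 the definitions. The lattice
argument is in section 3, and the proof is completed in section 4. Section 5,
which the proof does not use, covers a second convention for string homology.

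\section{Statement of the main result}

Let $M$ be an oriented $3$-manifold. We may replace $M$ by its interior. Fix a
commutative ring $R$ with $1$ and a unital epimorphism
$\varepsilon:R\to\Z$. Write $X=map(S^1,M)$ for the space of continuous loops,
on which $S^1$ acts by rotation, and put
$$\cH_1(M;R):=H_1^{S^1}(X;R)\cong\cH_1(M;\Z)\otimes R.$$

By $\cL(M)$ we denote the set of oriented links in $M$, the empty one
included, up to ambient isotopy and crossing changes of a component with
itself. Equivalently it is the set of finite collections of mutually disjoint
loops, up to homotopies which keep different loops disjoint. Let $\hat\pi(M)$
be the set of free homotopy classes of loops and $S\Z\hat\pi(M)$ the
polynomial ring on this set. Taking the product of the classes of the
components defines an epimorphism $\mathfrak h:\Z\cL(M)\to S\Z\hat\pi(M)$. The
string bracket, extended as a derivation, is a pairing
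$$\gamma:\cH_1(M;\Z)\otimes S\Z\hat\pi(M)\to S\Z\hat\pi(M).$$

A \textit{singular link} is an immersion of oriented circles whose only
singularities are finitely many double points with independent tangent
vectors. Subscripts $+,-,0$ denote the positive resolution, the negative
resolution and the oriented smoothing of a double point. Let $\cK^3(M)$
consist of the singular links $K_{**}$ with exactly two double points, at
which one component meets two different other components. The
\textit{integrability element} of $K_{**}$ is
$$I(K_{**}):=K_{+0}-K_{-0}-K_{0+}+K_{0-}.$$
The \textit{Chas-Sullivan module} $\cW(M;R)$ is $R\cL(M)$ modulo the span of
the $I(K_{**})$ with $K_{**}\in\cK^3(M)$. We abbreviate $\cW:=\cW(M;\Z)$, so
that $\cW(M;R)=\cW\otimes R$.

A geometric deformation of $\gamma$ is a quotient of $R\cL(M)$ on which the
sum described in the introduction defines a pairing. The precise meaning is
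given in definitions 2 and 3.

\begin{theorem}[{Kaiser \cite[theorem 3]{K2}}]
There is a natural pairing
$$\gamma_u:\cH_1(M;\Z)\otimes\cW\to\cW$$
which makes $\cW$ the universal geometric $\Z$-deformation of $\gamma$. Its
$R$-linear extension $\gamma_u^R$ makes $\cW(M;R)$ the universal geometric
$R$-deformation of $\gamma$.
\end{theorem}

\section{Transversal families and geometric deformations}

Choose a Riemannian metric on $M$ and give $X$ the supremum metric. Nearby
loops are joined by moving along short geodesics, so all sufficiently small
balls about a point of $X$ are contractible. A \textit{family} is a path
$t\mapsto\ell_t$ in $X$, also regarded as a map $\ell:[0,1]\times S^1\to M$.
It is \textit{closed} if $\ell_0=\ell_1$, and then it has a class
$[\ell]\in\cH_1(M;R)$.

\begin{definition}
Let $K$ be a link or a singular link. A family $\ell$ is \textit{transversal}
to $K$ if the loops $\ell_0,\ell_1$ miss $K$, the map $\ell$ misses the double
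points of $K$, and $\ell^{-1}(K)$ consists of finitely many points with
distinct $t$-coordinates, near which $\ell$ is smooth and transverse to $K$.
These values of $t$ are the \textit{singular parameters}.
\end{definition}

\begin{lemma}
Every loop can be approximated by loops missing $K$. Every family whose ends
miss $K$ can be approximated, with fixed ends, by families transversal to $K$.
\end{lemma}

\begin{proof}
The first claim holds because $1+1<3$. For the second, $\ell_t$ misses $K$ for
$t$ near $0$ and $1$. On the rest of the annulus make $\ell$ smooth, disjoint
from the double points and transverse to $K$. Then $\ell^{-1}(K)$ is finite.
Separate the $t$-coordinates of its points by precomposing with a small
diffeomorphism of the annulus which fixes the boundary.
\end{proof}

In particular each class in $H_1(X;\Z)$ is a sum of classes of closed
transversal families. Also, in a connected open subset of $X$ any two loops
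missing $K$ are joined by a transversal family.

Suppose a loop $d$ meets $K$ exactly once, and not at a double point. Let
$K*d$ result from $K$ by replacing the component which is met by its loop
product with $d$ at that point. If $K$ is a link then $K*d\in\cL(M)$, and it
is the class of the smoothing when $K\cup d$ is a singular link. For $\ell$
transversal to a link $K$, the \textit{Chas-Sullivan procedure} yields
$$\Gamma(\ell,K):=\sum_{t\ \mathrm{singular}}s_t\,(K*\ell_t)\in\Z\cL(M).$$
Here $s_t=1$ if $K\cup\ell_t$ passes from the negative to the positive
resolution as $t$ increases, and $s_t=-1$ otherwise. This sign is the local
intersection number of $\ell$ and $K$. The sum is additive under concatenation
of families and changes sign under reversal.

\begin{remark}
One could require the loops at singular parameters to be embedded. One could
also, as in \cite{K2}, allow $K$ to have self-intersecting components and
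$\ell_t$ to meet one component several times. The same sums arise in each
case, since transverse intersection points, their signs and the resulting link
homotopy classes persist under small perturbations.
\end{remark}

The next two definitions are those of \cite{K2}.

\begin{definition}
A \textit{geometric $R$-deformation} of $\gamma$ consists of an $R$-module
$A$, epimorphisms $\alpha_A:R\cL(M)\to A$ and $\beta_A:A\to S\Z\hat\pi(M)$
(the second one over $\varepsilon$) with
$\beta_A\circ\alpha_A=\mathfrak h\circ\varepsilon_*$, and an $R$-linear map
$\gamma_A:\cH_1(M;R)\otimes A\to A$ such that
\begin{equation}\label{cs}
\gamma_A([\ell]\otimes\alpha_A(K))=\alpha_A(\Gamma(\ell,K))
\end{equation}
for all links $K$ and all closed families $\ell$ transversal to $K$.
\end{definition}

\begin{definition}
A geometric $R$-deformation $C$ is \textit{universal} if for every geometric
$R$-deformation $A$ there is a unique epimorphism $\delta_A:C\to A$ with
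$\delta_A\circ\alpha_C=\alpha_A$ and
$\delta_A\circ\gamma_C=\gamma_A\circ(id\otimes\delta_A)$.
\end{definition}

\section{Winding numbers and the Chas-Sullivan procedure}

In this section the link $K=K_1\cup\dots\cup K_r$ is fixed. Choose disjoint
open tubular neighbourhoods $N_j\cong S^1\times\mathbb C$ of the components
$K_j=S^1\times 0$, with the unit circle of $\mathbb C$ a positive meridian.

\begin{lemma}
Every $c\in X$ is the centre of a contractible open ball $U$ such that
$\Gamma(\ell,K)=0$ in $\cW$ for all closed transversal families $\ell$ in $U$.
\end{lemma}

\begin{proof}
If $c$ lies in some $K_j$, choose $U$ so that all its loops lie in $N_j$. Each
term $K*\ell_t$ replaces $K_j$ by a loop in $N_j$ of class
$[K_j]+[c]\in\pi_1(N_j)=\Z$, so all terms are equal. The signs add up to the
intersection number of $K_j$ with a torus in $N_j$. This is zero because
$H_2(N_j)=0$.

Otherwise we can write $c=c_1\cdots c_n$, where no cut point lies on $K$ and
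each path $c_i$ lies in a set $O_i\in\{M\setminus K,N_1,\dots,N_r\}$. To do
so, take a fine subdivision with at least one cut point off $K$ and delete the
cut points on $K$. The two pieces adjacent to a cut point on $K_j$ both lie in
$N_j$, so they can be merged.

Let $Y$ be the space of products $d=d_1\cdots d_n$ in which each $d_i$ is a
path in $O_i$, homotopic there to $c_i$ with fixed end points. Given a loop in
a small ball $U$ about $c$, cut it at the same parameters as $c$, and insert
at each cut the short geodesic to the corresponding point of $c$ and back. If
$U$ is small enough, these geodesics miss $K$ and we obtain a continuous map
$U\to Y$ which does not change $\Gamma$. So it suffices to treat closed
transversal families in $Y$.

\smallskip\noindent\textit{The lattice.}
Let $J$ be the set of indices $i$ for which $O_i$ is one of the $N_j$. Up to
homotopy with fixed end points, a path in
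$N_j\setminus K_j=S^1\times(\mathbb C\setminus 0)$ is determined by its class
in $N_j$ and the total change of the argument of its second coordinate. The
possible changes of argument form a coset of $2\pi\Z$. After choosing an
origin in this coset we get a \textit{winding number} $w_i(d)\in\Z$, defined
whenever $i\in J$ and $d_i$ misses $K$. In a transversal family, a crossing of
sign $s$ in the $i$-th piece adds $s$ to $w_i$, and the winding numbers change
in no other way. So a closed transversal family in $Y$ traces a closed edge
path in the lattice $\Z^J$, with one step for each singular parameter. We
write $e_i$ for the basis vectors of $\Z^J$.

\smallskip\noindent\textit{The edges.}
Let $w\in\Z^J$ and $O_i=N_j$. Suppose that $d\in Y$ meets $K$ exactly once, in
its $i$-th piece, and that $w_k(d)=w_k$ for $k\in J\setminus\{i\}$. Then
$$S_i(w):=K*d\in\cL(M)$$
does not depend on the choice of $d$. Indeed, each piece $d_k$ with $k\ne i$
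is determined up to homotopy in $M\setminus K$. The piece $d_i$ with $K_j$
spliced in is determined up to homotopy in $N_j$, where it is $c_i$ with one
additional turn along $S^1$. None of these homotopies meets
$K\setminus K_j$, so together they form a link homotopy. If $O_k=N_j$ then
$d_k$ may also be moved freely in $N_j$. Hence
\begin{equation}\label{same}
S_i(w+e_k)=S_i(w)\quad\text{if } O_k=O_i.
\end{equation}
Label the oriented edge from $w$ to $w+e_i$ by $S_i(w)$, and the opposite edge
by $-S_i(w)$. Then $\Gamma(\ell,K)$ is the sum of the labels along the edge
path of $\ell$.

\smallskip\noindent\textit{The squares.}
As a $1$-chain, a closed edge path in $\Z^J$ is a sum of boundaries of
oriented unit squares. So it remains to show for $i\neq k$ that
\begin{equation}\label{square}
S_i(w)+S_k(w+e_i)-S_i(w+e_k)-S_k(w)
\end{equation}
vanishes in $\cW$. For $O_i=O_k$ this follows from \eqref{same}. For
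$O_i\ne O_k$ take $d\in Y$ meeting $K$ in exactly two double points with
independent tangents, the first in $d_i$ and the second in $d_k$. Add
meridians to its pieces so that resolving both points negatively gives the
winding vector $w$. A small perturbation away from the two points makes $d$ an
embedding, and then $K_{**}=K\cup d\in\cK^3(M)$. Term by term, \eqref{square}
is
$$K_{0-}+K_{+0}-K_{0+}-K_{-0}=I(K_{**}),$$
which is zero in $\cW$.
\end{proof}

\begin{lemma}
There is a unique homomorphism $g_K:\cH_1(M;\Z)\to\cW$ with
$g_K([\ell])=\Gamma(\ell,K)$ for all closed families $\ell$ transversal to
$K$.
\end{lemma}

\begin{proof}
Let $\ell^1,\dots,\ell^m$ be closed transversal families whose sum is zero in
$H_1(X;\Z)$. They form the boundary of a continuous map $f:F\to X$ of a
compact oriented surface. Triangulate $F$ so that $f$ maps each triangle
$\tau$ into a ball $U_\tau$ from lemma 2, and so that no boundary vertex is a
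singular parameter. For a simplex $\sigma$ let $V_\sigma$ be the component of
$\bigcap_{\tau\supset\sigma}U_\tau$ which contains $f(\sigma)$. It is open,
and $V_v\subset V_e$ if $v$ is a vertex of the edge $e$.

On $\partial F$ we keep $f$. By lemma 1 we can assign to each interior vertex
$v$ a loop in $V_v$ missing $K$, and then to each interior edge $e$ a
transversal family in $V_e$ joining the loops at its ends. The boundary of a
triangle $\tau$ now carries a closed transversal family in $U_\tau$, on which
$\Gamma$ vanishes by lemma 2. In the sum over all triangles the interior edges
cancel. Thus $\sum_a\Gamma(\ell^a,K)=0$ in $\cW$, and $\Gamma(\,\cdot\,,K)$
defines a homomorphism on $H_1(X;\Z)$.

The Gysin sequence of the circle bundle
$X\times ES^1\to X\times_{S^1}ES^1$ contains
\begin{equation}\label{gysin}
H_0^{S^1}(X;\Z)\to H_1(X;\Z)\to\cH_1(M;\Z)\to 0,
\end{equation}
where the first map sends the class of a loop to the family of its rotations.
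The loop can be chosen to miss $K$, and then this family has no singular
parameter. So our homomorphism descends to $\cH_1(M;\Z)$. It is unique because
the classes $[\ell]$ generate.
\end{proof}

\section{Proof of theorem 1}

We want to put $\gamma_u(x\otimes K):=g_K(x)$. The first two steps show that
this is well defined in the second variable.

\medskip\noindent\textbf{Step 1: Isotopy.}\quad
Let $\varphi$ be a diffeomorphism of $M$ isotopic to the identity. If $\ell$
is closed and transversal to $K$, then $[\varphi\ell]=[\ell]$, and
$\Gamma(\varphi\ell,\varphi K)=\Gamma(\ell,K)$ term by term. Hence
$g_{\varphi K}=g_K$.

\medskip\noindent\textbf{Step 2: Local relations.}\quad
Let $L$ be a singular link. By lemma 1 and \eqref{gysin}, the closed families
$\ell$ transversal to $L$ generate $\cH_1(M;\Z)$. Fix one, and perform all
resolutions of $L$ in small balls disjoint from its image. Then they all have
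the same singular parameters $t$ and the same signs $s_t$. Perturb $L*\ell_t$
outside the balls to remove the self-intersections which splicing has added to
one component. The result is a singular link $L^t$ with the same double points
as $L$, joining corresponding components. Resolving inside the balls commutes
with splicing outside.

If the only double point of $L$ is a self-crossing, this gives
$$\Gamma(\ell,L_+)-\Gamma(\ell,L_-)=\sum_t s_t\,(L^t_+-L^t_-)=0
\quad\text{in }\Z\cL(M).$$
Together with step 1 it follows that $g_K$ depends only on the class of $K$ in
$\cL(M)$. If $L\in\cK^3(M)$, then $L^t\in\cK^3(M)$ and
$$\Gamma(\ell,L_{+0})-\Gamma(\ell,L_{-0})-\Gamma(\ell,L_{0+})
+\Gamma(\ell,L_{0-})=\sum_t s_t\,I(L^t),$$
which is zero in $\cW$. So $\gamma_u$ is well defined.

Tensoring with $R$ gives $\gamma_u^R$, which satisfies \eqref{cs} for the
projection $\alpha_u:R\cL(M)\to\cW(M;R)$. Since $\mathfrak h$ is unaffected by
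crossing changes, it kills all integrability elements. Therefore
$\mathfrak h\circ\varepsilon_*$ induces an epimorphism $\beta_u$, and
$\cW(M;R)$ is a geometric $R$-deformation of $\gamma$. Formula \eqref{cs} also
shows that the pairing is natural for oriented embeddings of $3$-manifolds and
for changes of the ring.

\medskip\noindent\textbf{Step 3: Universality.}\quad
Let $A$ be any geometric $R$-deformation and let $K_{**}\in\cK^3(M)$. Write
$K_{**}=K\cup d$, where $d$ is the component through both double points and
$K$ is a link. Pushing $d$ off $K$ independently at the two points gives a map
$[-1,1]^2\to X$ whose corners are the four resolutions $(\pm,\pm)$. Its
boundary, traversed in the order $(-,-)$, $(+,-)$, $(+,+)$, $(-,+)$, is a
null-homotopic closed family $\ell$ transversal to $K$, with
$$\Gamma(\ell,K)=K_{0-}+K_{+0}-K_{0+}-K_{-0}=I(K_{**}).$$
As $[\ell]=0$, formula \eqref{cs} gives $\alpha_A(I(K_{**}))=0$. Hence
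$\alpha_A=\delta_A\circ\alpha_u$ for a unique $R$-homomorphism
$\delta_A:\cW(M;R)\to A$, which is onto because $\alpha_A$ is. Finally
$\delta_A\circ\gamma_u^R$ and $\gamma_A\circ(id\otimes\delta_A)$ agree, since
both send each generator $[\ell]\otimes\alpha_u(K)$ to
$\alpha_A(\Gamma(\ell,K))$. This proves the theorem for every $R$, including
$R=\Z$.\hfill$\square$

\section{String homology and the orbit space}

In \cite{K2} string homology is defined as equivariant homology, but is also
treated as the homology of the orbit space $X/S^1$. The two groups can differ.
For the loops of degree $k\ge2$ in a solid torus, the first homology is $\Z/k$
in the former sense and zero in the latter. We therefore check that the choice
does not matter here.

\begin{lemma}
Lemma 3 and theorem 1 remain true if $\cH_1(M;R)$ is taken to be
$H_1(X/S^1;R)$.
\end{lemma}

\begin{proof}
For a compact Lie group acting on a metrizable space, every path in the orbit
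space lifts \cite[chapter II, section 6]{B}. Our orbits are connected, so
$H_1(X;\Z)\to H_1(X/S^1;\Z)$ is onto. Section 4 uses only this surjectivity
and lemma 3.

We first show that the ball in lemma 2 can be replaced by an $S^1$-invariant
neighbourhood of $c$. Let $U$ be that ball, $\rho$ its radius and $H$ the
stabilizer of $c$. Perturbing $c$ as a map on $S^1/H$ gives an $H$-fixed loop
$b\in U$ missing $K$. For $d\in U$ missing $K$ let $P(d)\in\cW$ be the value
of $\Gamma$ on a transversal family in $U$ from $b$ to $d$. This is well
defined by lemma 2, and rotating the family shows $P(hd)=P(d)$ for $h\in H$.

Choose an open interval $T$ about $1\in S^1$ whose elements move $c$ by less
than $\rho/2$. By compactness there is $0<\eta<\rho/2$ such that every
rotation moving $c$ by less than $2\eta$ lies in $TH$. Let $U'$ be the
$\eta$-ball about $c$. Suppose that $d$ and its rotation $ad$ lie in $U'$ and
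miss $K$. Then $a\in Th$ for some $h\in H$, and rotation through $T$ joins
$hd$ to $ad$ in $U$ without meeting $K$. So $P(ad)=P(hd)=P(d)$. Thus the
restriction of $P$ to $U'$ extends to an invariant function on the loops in
$S^1\cdot U'$ which miss $K$. A transversal family in $S^1\cdot U'$ can be cut
into pieces lying in translates of $U'$, so its value under $\Gamma$ is the
increment of this function. For a closed family it is zero.

Now repeat the triangulation argument of lemma 3 for a map $f:F\to X/S^1$,
with invariant sets $U_\tau$ and the given families on $\partial F$. For
$V_\sigma$ take the preimage in $X$ of the component of
$(\bigcap_{\tau\supset\sigma}U_\tau)/S^1$ containing $f(\sigma)$. It is open,
and it is connected because the orbits are. Hence the argument applies without
further change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D.~Bar-Natan, A.~Stoimenow, \textit{The fundamental theorem of
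Vassiliev invariants}, arXiv:q-alg/9702009.

\bibitem{B} G.~E.~Bredon, \textit{Introduction to compact transformation
groups}, Academic Press (1972).

\bibitem{CS} M.~Chas, D.~Sullivan, \textit{String topology},
arXiv:math/9911159.

\bibitem{HP} J.~Hoste, J.~H.~Przytycki, \textit{Homotopy skein modules of
orientable $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 108 (1990)
475--488.

\bibitem{K1} U.~Kaiser, \textit{Presentations of homotopy skein modules of
oriented $3$-manifolds}, arXiv:math/0007031.

\bibitem{K2} U.~Kaiser, \textit{Deformation of string topology into homotopy
skein modules}, Algebr. Geom. Topol. 3 (2003) 1005--1035, arXiv:math/0211392.

\bibitem{K3} U.~Kaiser, \textit{HOMFLYPT skein theory, string topology and
$2$-categories}, arXiv:2005.00494.

\bibitem{KL} E.~Kalfagianni, X.-S.~Lin, \textit{The HOMFLY polynomial for
links in rational homology $3$-spheres}, arXiv:q-alg/9509010.

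\bibitem{L} X.-S.~Lin, \textit{Finite type link invariants of $3$-manifolds},
Topology 33 (1994) 45--71.

\bibitem{M} J.~Milnor, \textit{Link groups}, Ann. of Math. 59 (1954) 177--195.

\end{thebibliography}
\end{document}
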